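\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}
\newtheorem{satz}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Kn}{\mathcal{K}^n}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Mj}{\overline{\mathrm{M}}_j}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\begin{document}

\begin{center}
{\Large\bf Gaussian Zonoids and Log-Concavity\\[0.2cm] for Mean Section Bodies}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\footnotesize\noindent {\bf Abstract.} Radon transforms turn the projection
functions of a convex body into the support functions of its even mean section
bodies. Brauner, Ortega-Moreno, and Schuster recently showed that every
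intrinsic volume of these bodies is log-concave under Minkowski addition. They
deduced this from an Aleksandrov--Fenchel inequality for averages of mixed
volumes with disks. We give short proofs of both theorems, including the
equality conditions in the first. A single rotation of a Gaussian matrix takes
the place of the theory of zonal valuations, and two inclusions between convex
bodies reduce log-concavity to the classical Brunn--Minkowski inequality for
intrinsic volumes.}
\end{quote}

\section{Introduction}

Several constructions of geometric tomography are obtained by averaging the
volumes of projections of a convex body, that is, by applying a Radon transform
to a projection function (see, e.g., \textbf{\cite{Gardner}}). The one studied
here averages over all subspaces through a given line. Let $n\geq3$, write
$\Kn$ for the set of non-empty compact convex subsets of $\R^n$, and let
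$h(K,\cdot)$ be the support function of $K\in\Kn$. For $1\leq j\leq n-1$ and
$u\in S^{n-1}$, the $j$-dimensional subspaces containing $u$ form a
submanifold $\Gr_{j,n}^u$ of the Grassmannian $\Gr_{j,n}$. It carries a unique
probability measure $\nu_j^u$ that is invariant under the rotations fixing
$u$. The formula
\begin{equation} \label{defM}
h(\Mj K,u)=\int_{\Gr_{j,n}^u}\vol_j(K|E)\,d\nu_j^u(E),\qquad u\in S^{n-1},
\end{equation}
where $K|E$ is the orthogonal projection of $K$ onto $E$, defines an
origin-symmetric convex body $\Mj K$. Up to normalization, $\Mj$ is the even
part of a mean section operator of Goodey and Weil \textbf{\cite{GW}}, and we
call $\Mj K$ a \emph{mean section body}.

Averaging instead over the subspaces orthogonal to $u$ produces the projection
bodies of $K$. Lutwak \textbf{\cite{Lutwak}} proved that their intrinsic
volumes $V_i$ are log-concave functions of $K$ with respect to Minkowski
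addition. For mean section bodies, the corresponding statement was obtained
for $j=n-1$ in \textbf{\cite{Schuster06}} and for $i\leq j+1$ in
\textbf{\cite{Schuster10,PS,BPSW}}. The general case is a recent theorem of
Brauner, Ortega-Moreno, and Schuster.

\begin{satz}[\cite{BOS}] \label{thm1}
Suppose that $K,L\in\Kn$ have non-empty interiors and that $0<\lambda<1$. For
all $1\leq i\leq n$ and $2\leq j\leq n-1$,
\begin{equation} \label{main}
V_i(\Mj(\lambda K+(1-\lambda)L))\geq V_i(\Mj K)^\lambda\,V_i(\Mj L)^{1-\lambda}.
\end{equation}
Equality holds precisely when $L$ is a translate of $K$.
\end{satz}

In \textbf{\cite{BOS}}, this is derived by Lutwak's method from a second
theorem, which concerns mixed volumes $V(\cdot,\ldots,\cdot)$. We write $B$
for the Euclidean unit ball, $D_u=B\cap u^\perp$ for the unit disk orthogonal
to $u$, and $A[r]$ for $r$ repetitions of a body $A$.

\begin{satz}[\cite{BOS}] \label{thm2}
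Fix $2\leq j\leq n-1$, a $(j-2)$-tuple $\bC$ of bodies in $\Kn$ (empty if
$j=2$), and a finite non-negative Borel measure $\mu$ on $S^{n-1}$. Then the
functional
\[
\varphi(K,L)=\int_{S^{n-1}}V(K,L,\bC,D_u[n-j])\,d\mu(u)
\]
satisfies $\varphi(K,L)^2\geq\varphi(K,K)\varphi(L,L)$ for all $K,L\in\Kn$.
\end{satz}

The original proof of Theorem \ref{thm2} extends mixed volumes to bilinear
forms on $C^2(S^{n-1})$ and finds one hyperplane on which the forms belonging
to all disks $D_u$ are negative semidefinite. The hyperplane comes from an
identity of Brauner, Hofst\"atter, and Ortega-Moreno
\textbf{\cite[\textnormal{Corollary 3.11}]{BHO}}, which rests on their
Klain--Schneider theorem for zonal valuations. A different approach, due to
Brauner and Ortega-Moreno \textbf{\cite{BO}}, requires a new inequality for
mixed discriminants and an analysis of Berg's functions. It applies to the
mean section operators before symmetrization, which we do not consider, but
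only in degrees $j\geq3$.

The purpose of this article is to prove both theorems by a shorter and more
elementary argument, which has two main steps. The first is the construction
of a zonoid $Z_u$ such that
\begin{equation} \label{exchangeintro}
V(\,\cdots,Z_u,D_u[m])=V(\,\cdots,B[m+1]).
\end{equation}
The right hand side is an expectation over $m+1$ Gaussian segments, and it is
unchanged when the Gaussian vectors are recombined by an orthogonal matrix. A
suitable matrix moves $m$ of them into $u^\perp$, where they average to disks,
and the remaining one averages to $Z_u$. The Aleksandrov--Fenchel inequality
for $K+\tau Z_u$ and $L+\tau Z_u$, with $\tau\to\infty$, then becomes a
\emph{linear} inequality whose coefficients do not depend on $u$. Its integral
gives Theorem \ref{thm2}.

The second step is to read the same linear inequality as an inclusion between
convex bodies. Theorem \ref{thm1} and its equality conditions then follow from
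the Brunn--Minkowski inequality for $V_i$, with no need for Theorem
\ref{thm2}, an interchange identity, or the generalized Minkowski inequality.
At no point do we use valuation theory, smoothness, signatures of quadratic
forms, or approximation. Apart from basic formulas for mixed volumes, the only
results quoted are the classical inequalities (\ref{AF}) and (\ref{BM}) below,
both of which are also used in \textbf{\cite{BOS}}.

We owe to \textbf{\cite{BOS}} the idea that a mixed volume with balls provides
a normalization common to all disks. Identity (\ref{exchangeintro}) appears
there with an explicit $C^2$ function in place of $Z_u$, and our Proposition
\ref{linear} is a form of their semidefiniteness statement. A similar
principle for sums of log-concave polynomials is
\textbf{\cite[\textnormal{Lemma 3.3}]{ALOV}}. The use of random segments and
Gaussian matrices to compute mixed volumes is well established (see
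\textbf{\cite{Vitale,KZ,BBLM}}), and our rotation is the first step of
Bartlett's decomposition \textbf{\cite{Bartlett}}. What we add is the Gaussian
proof of (\ref{exchangeintro}) and the derivation of Theorem \ref{thm1} from
inclusions.

\section{Background material}

This section lists the classical facts that we use. All of them can be found
in Schneider's book \textbf{\cite{Schneider}}.

The mixed volume is a non-negative symmetric function of $n$ convex bodies. In
each argument it is Minkowski linear, continuous, translation invariant, and
increasing under inclusion. In particular, it is positive when all bodies have
non-empty interiors. For every $(n-1)$-tuple $\bA$ there is a finite
non-negative measure $S(\bA,\cdot)$ on $S^{n-1}$ with
\begin{equation} \label{intrep}
V(K,\bA)=\frac1n\int_{S^{n-1}}h(K,v)\,dS(\bA,v),\qquad K\in\Kn.
\end{equation}
The \emph{Aleksandrov--Fenchel inequality}
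\textbf{\cite[\textnormal{Theorem 7.3.1}]{Schneider}} holds for arbitrary
$K,L\in\Kn$ and $(n-2)$-tuples $\bA$ of bodies in $\Kn$:
\begin{equation} \label{AF}
V(K,L,\bA)^2\geq V(K,K,\bA)\,V(L,L,\bA).
\end{equation}

Let $2\leq i\leq n$, let $A_0,\ldots,A_k\in\Kn$ have non-empty interiors, and
let $p_0,\ldots,p_k>0$ have sum one. The \emph{Brunn--Minkowski inequality}
for the $i$th intrinsic volume states that
\begin{equation} \label{BM}
V_i(p_0A_0+\cdots+p_kA_k)\geq V_i(A_0)^{p_0}\cdots V_i(A_k)^{p_k},
\end{equation}
with equality exactly when the bodies $A_r$ are all translates of one another.
For two bodies, this is the multiplicative form of
\textbf{\cite[\textnormal{Theorems 7.4.5 and 7.6.9}]{Schneider}}, and the
general case follows by induction.

By Kubota's formula, $V_i(K)$ is a positive constant multiple of the invariant
average of $\vol_i(K|E)$ over $E\in\Gr_{i,n}$. We need two consequences.
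First, $V_i$ is \emph{strictly increasing} on bodies with non-empty interior.
Indeed, if $A\subseteq A'$ and $V_i(A)=V_i(A')$, then $A|E$ and $A'|E$ have
the same volume, and hence coincide, for every $E$. Second, since the average
of the measures $\nu_j^u$ over $u\in S^{n-1}$ is rotation invariant,
integrating (\ref{defM}) gives
\begin{equation} \label{V1}
V_1(\Mj K)=b_{n,j}V_j(K),\qquad K\in\Kn,
\end{equation}
with a constant $b_{n,j}>0$.

Next we turn to mixed volumes with segments. Let $1\leq k\leq n-1$, let
$\bA=(A_1,\ldots,A_{n-k})$, and let $X=(x_1,\ldots,x_k)$ be a real
$n\times k$ matrix. Put
\[
\psi_{\bA}(X)=V(\bA,[-x_1,x_1],\ldots,[-x_k,x_k]).
\]
This vanishes if the columns of $X$ are linearly dependent. Otherwise, the
projection formula \textbf{\cite[\textnormal{Theorem 5.3.1}]{Schneider}} gives
\begin{equation} \label{segments}
\psi_{\bA}(X)=\frac{2^k(n-k)!}{n!}\sqrt{\det X^TX}\;V^E(A_1|E,\ldots,A_{n-k}|E),
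\end{equation}
where $E=\ker X^T$ and $V^E$ is the mixed volume in $E$. Neither the
determinant nor $E$ changes when $X$ is multiplied from the right by an
orthogonal matrix. Therefore,
\begin{equation} \label{invariance}
\psi_{\bA}(XO)=\psi_{\bA}(X),\qquad O\in\mathrm{O}(k).
\end{equation}

Finally, a random vector $\xi$ in $\R^n$ with $\E|\xi|<\infty$ determines a
convex body $Z(\xi)$, its \emph{zonoid}, by $h(Z(\xi),v)=\E|\xi\cdot v|$.
Since $h([-x,x],v)=|x\cdot v|$, we may apply (\ref{intrep}) and Fubini's
theorem to one argument after the other to obtain, for independent
$\xi_1,\ldots,\xi_k$,
\begin{equation} \label{zonoids}
V(\bA,Z(\xi_1),\ldots,Z(\xi_k))=\E\,\psi_{\bA}(\xi_1,\ldots,\xi_k).
\end{equation}

\section{Auxiliary Results}

In this section, $u\in S^{n-1}$ is fixed, $2\leq j\leq n-1$, and $m=n-j$. Let
$g_0,\ldots,g_m$ be independent centered Gaussian vectors in $\R^n$ whose
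covariance matrix is $\pi/2$ times the identity, and let
$\bar g_r=g_r-(g_r\cdot u)u$. The variance is chosen so that
$\E|g_r\cdot v|=|v|$, and hence
\begin{equation} \label{balldisk}
Z(g_r)=B\qquad\mbox{and}\qquad Z(\bar g_r)=D_u.
\end{equation}
We begin with the identity on which everything else depends.

\begin{lem} \label{exchange}
There is a body $Z_u\in\Kn$ such that, for every $(j-1)$-tuple $\bA$ of bodies
in $\Kn$,
\[
V(\bA,Z_u,D_u[m])=V(\bA,B[m+1]).
\]
\end{lem}

\noindent{\it Proof.} Consider the $n\times(m+1)$ matrices
$G=(g_0,\ldots,g_m)$ and $\bar G=(\bar g_0,\ldots,\bar g_m)$. Then
$G=ua^T+\bar G$, where $a=G^Tu\in\R^{m+1}$. In an orthonormal basis of $\R^n$
beginning with $u$, the first row of $G$ is $a^T$, and $\bar G$ is $G$ with
this row replaced by zeros. The rows of $G$ are independent and have
$\mathrm{O}(m+1)$ invariant distributions. Thus $\bar G$ is independent of
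$a$, and $\bar GO$ is distributed like $\bar G$ for each fixed
$O\in\mathrm{O}(m+1)$.

Fix the value of $a$ and choose $O\in\mathrm{O}(m+1)$ with
$a^TO=(|a|,0,\ldots,0)$. By (\ref{invariance}),
\[
\psi_{\bA}(G)=\psi_{\bA}(GO)=\psi_{\bA}\bigl((|a|u,0,\ldots,0)+\bar GO\bigr).
\]
In the expectation over $\bar G$, we may replace $\bar GO$ by $\bar G$. Taking
afterwards the expectation over $a$, we find
\[
\E\,\psi_{\bA}(g_0,g_1,\ldots,g_m)
=\E\,\psi_{\bA}(|a|u+\bar g_0,\bar g_1,\ldots,\bar g_m).
\]
On each side the $m+1$ vectors are independent. By (\ref{zonoids}) and
(\ref{balldisk}), this is the assertion with $Z_u=Z(|a|u+\bar g_0)$. \qed

The same Gaussian vectors express $h(\Mj K,u)$ as a mixed volume. This
representation is used in \textbf{\cite{BOS}} and is a case of the Kubota type
formula of Hug, Mussnig, and Ulivelli \textbf{\cite{HMU}} (see also
\textbf{\cite{BHO}}). We include a proof.

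\begin{lem} \label{representation}
There is a constant $c>0$, depending only on $n$ and $j$, such that
\[
h(\Mj K,u)=c\,V(K[j],D_u[m]),\qquad K\in\Kn.
\]
\end{lem}

\noindent{\it Proof.} Almost surely, $X=(\bar g_1,\ldots,\bar g_m)$ has rank
$m$, so that $E=\ker X^T$ belongs to $\Gr_{j,n}^u$. By (\ref{segments}),
(\ref{zonoids}), and (\ref{balldisk}),
\[
V(K[j],D_u[m])=\E\bigl(w\,\vol_j(K|E)\bigr),
\qquad w=\frac{2^mj!}{n!}\sqrt{\det X^TX}.
\]
A rotation fixing $u$ preserves the distribution of $X$ and the value of $w$.
The measure $\omega\mapsto\E(w\,\mathbf{1}_\omega(E))$ on $\Gr_{j,n}^u$ is
therefore invariant and equals $(\E w)\nu_j^u$. The number $\E w$ is positive,
finite, and independent of $u$, so we can take $c=1/\E w$. \qed

Our last lemma is a classical linear form of the Aleksandrov--Fenchel
inequality (cf.\ \textbf{\cite[\textnormal{Section 7.4}]{Schneider}}).

\begin{lem} \label{threebodies}
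Let $K,L,Z\in\Kn$ and let $\bA$ be an $(n-2)$-tuple of bodies in $\Kn$. If
$V(K,Z,\bA)=V(L,Z,\bA)=1$, then
\[
2V(K,L,\bA)\geq V(K,K,\bA)+V(L,L,\bA).
\]
\end{lem}

\noindent{\it Proof.} Write $x=V(K,K,\bA)$, $y=V(K,L,\bA)$, and
$z=V(L,L,\bA)$. Passing from $K,L$ to $K+\tau Z,L+\tau Z$, where $\tau>0$,
increases each of these numbers by $s=2\tau+\tau^2V(Z,Z,\bA)$. Hence
(\ref{AF}) gives $(y+s)^2\geq(x+s)(z+s)$, that is,
\[
(x+z-2y)\,s\leq y^2-xz.
\]
As $s\to\infty$ for $\tau\to\infty$, we must have $x+z\leq2y$. \qed

\section{Proof of Theorem 2}

Again let $2\leq j\leq n-1$ and $m=n-j$. Both theorems follow from the next
inequality, in which it is essential that $t$ does not depend on $u$.

\begin{prop} \label{linear}
Let $K,L\in\Kn$ and let $\bC$ be a $(j-2)$-tuple of bodies in $\Kn$. Suppose
that
\[
\alpha=V(K,\bC,B[m+1])\qquad\mbox{and}\qquad\beta=V(L,\bC,B[m+1])
\]
are positive, and put $t=\beta/\alpha$. Then, for every $u\in S^{n-1}$,
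\begin{equation} \label{pointwise}
2V(K,L,\bC,D_u[m])\geq t\,V(K,K,\bC,D_u[m])+t^{-1}V(L,L,\bC,D_u[m]).
\end{equation}
\end{prop}

\noindent{\it Proof.} Let $\bA=(\bC,D_u[m])$. By Lemma \ref{exchange},
$V(K,Z_u,\bA)=\alpha$ and $V(L,Z_u,\bA)=\beta$. Apply Lemma \ref{threebodies}
to $\alpha^{-1}K$, $\beta^{-1}L$, and $Z_u$, and multiply by $\alpha\beta$.
\qed

\noindent{\it Proof of Theorem \ref{thm2}.} Define $\alpha$ and $\beta$ as in
Proposition \ref{linear}. If both are positive, we integrate (\ref{pointwise})
with respect to $\mu$ and obtain
\[
2\varphi(K,L)\geq t\,\varphi(K,K)+t^{-1}\varphi(L,L)
\geq2\sqrt{\varphi(K,K)\varphi(L,L)}.
\]
Otherwise, say $\alpha=0$. If $K\subseteq RB$, monotonicity shows that
$V(K,K,\bC,D_u[m])\leq R\alpha=0$ for all $u$. Then $\varphi(K,K)=0$ and the
inequality is trivial. \qed

\section{Proof of Theorem 1}

We keep the notation $m=n-j$ and put $K_\lambda=\lambda K+(1-\lambda)L$. The
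idea is to connect $\Mj K$ to $\Mj L$ by a chain of bodies $M_0,\ldots,M_j$,
each of which contains a Minkowski mean of dilates of its two neighbors.

\medskip

\noindent{\it Proof of Theorem \ref{thm1}.} By (\ref{V1}), the case $i=1$ is
inequality (\ref{BM}) for $V_j$ together with its equality conditions. So let
$i\geq2$. With $c$ from Lemma \ref{representation}, define for
$0\leq r\leq j$,
\begin{align*}
f_r(u)&=c\,V(K[j-r],L[r],D_u[m]),\\
M_r&=\{x\in\R^n:x\cdot u\leq f_r(u)\mbox{ for all }u\in S^{n-1}\}.
\end{align*}
Each $f_r$ is even. It lies between two positive constants, as one sees by
comparing $K$ and $L$ with balls, since $c\,V(B[j],D_u[m])=h(\Mj B,u)$ is a
positive constant. Hence $M_r$ is an origin-symmetric convex body with
non-empty interior. It is the largest convex body whose support function is at
most $f_r$. By Lemma \ref{representation}, $M_0=\Mj K$ and $M_j=\Mj L$.

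For $1\leq r\leq j-1$, Proposition \ref{linear} with
$\bC=(K[j-r-1],L[r-1])$ provides a number $t_r>0$ such that
$2f_r\geq t_rf_{r-1}+t_r^{-1}f_{r+1}$ on all of $S^{n-1}$. Consequently,
\begin{equation} \label{inclusion1}
M_r\supseteq\tfrac12\,t_rM_{r-1}+\tfrac12\,t_r^{-1}M_{r+1}.
\end{equation}
Moreover, Lemma \ref{representation} and multilinearity give
$h(\Mj K_\lambda,\cdot)=\sum_rp_rf_r$ with the binomial weights
$p_r=\binom jr\lambda^{j-r}(1-\lambda)^r$. Therefore,
\begin{equation} \label{inclusion2}
\Mj K_\lambda\supseteq p_0M_0+\cdots+p_jM_j.
\end{equation}

From (\ref{inclusion1}), (\ref{BM}), and the homogeneity of $V_i$, we get
\[
V_i(M_r)^2\geq V_i(t_rM_{r-1})\,V_i(t_r^{-1}M_{r+1})=V_i(M_{r-1})\,V_i(M_{r+1}).
\]
The sequence $\log V_i(M_r)$ is thus concave, so that
$V_i(M_r)\geq V_i(M_0)^{1-r/j}V_i(M_j)^{r/j}$. Since $\sum_rp_r=1$ and
$\sum_rp_r\,r/j=1-\lambda$, it follows from (\ref{inclusion2}) and (\ref{BM})
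that
\begin{equation} \label{chain}
V_i(\Mj K_\lambda)\geq V_i\Bigl(\sum_{r=0}^jp_rM_r\Bigr)
\geq\prod_{r=0}^jV_i(M_r)^{p_r}\geq V_i(M_0)^\lambda\,V_i(M_j)^{1-\lambda}.
\end{equation}
This proves (\ref{main}).

If (\ref{main}) is an equality, then so is every step of (\ref{chain}). By the
second step, the bodies $M_r$ are translates of one another, and being
origin-symmetric they all coincide. By the first step and the strict
monotonicity of $V_i$, inclusion (\ref{inclusion2}) is an equality. Hence
\[
\Mj K_\lambda=\Mj K=\Mj L,
\]
and (\ref{V1}) yields $V_j(K_\lambda)=V_j(K)=V_j(L)$. As $j\geq2$, the
equality conditions of (\ref{BM}) for $V_j$ show that $L$ is a translate of
$K$. The converse holds because $\Mj$ is translation invariant. \qed

The inclusions (\ref{inclusion1}) and (\ref{inclusion2}) do not involve $i$.
Inequality (\ref{main}) therefore remains true, with the same proof, when
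$V_i$ is replaced by any positive, increasing, homogeneous functional on
origin-symmetric bodies with non-empty interior that is log-concave under
Minkowski addition.

\end{document}
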